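\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tens}{\otimes}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irred}{\operatorname{Irred}}
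\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\inn}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Quantum metrics, central functions and the Kac property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austad and Kyed proved that, on a coamenable quantum group of Kac type, the central functions decide whether a length function defines a compact quantum metric space. We show that neither hypothesis can be removed. For coamenable quantum groups with the fusion rules of a compact connected Lie group, and for all free orthogonal quantum groups, the quantum metric property forces the Kac property, and for standard word lengths the two are equivalent. We also show that on a quantum group of Kac type, every length function of bounded doubling defines a compact quantum metric space.
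\end{abstract}

\maketitle

\section{Introduction}

A metric on a compact space can be recovered from the Lipschitz constants it assigns to functions. Rieffel's theory of compact quantum metric spaces \cite{Rie98,Rie99} starts from this observation and replaces the functions by an operator system $\X$, and the Lipschitz constant by a seminorm $L$. The requirement is that
\[
d_L(\mu,\nu):=\sup\{|\mu(x)-\nu(x)| \mid L(x)\leq 1\}
\]
should metrize the weak$^*$ topology on the state space of $\X$.

The oldest candidates go back to Connes \cite{Con89}: a proper length function $\ell$ on a discrete group gives a Dirac operator $D_\ell$, and thereby a seminorm $L_\ell(a)=\|[D_\ell,a]\|$ on the group algebra. This is known to produce a compact quantum metric space for word lengths on hyperbolic groups \cite{OR05} and for length functions of bounded doubling \cite{CR17}. Word lengths for which it does not were found only recently, by Klisse \cite{Kli26} and by Austad and Kyed \cite{AK26}.\\

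The same construction applies to a compact quantum group $\GG$ with a length function on its set $\Irred(\GG)$ of irreducible corepresentations. The main result about it is \cite[Theorem A]{AK25}, which compares $C(\GG)$ with the subalgebra $C_z(\GG)$ of central functions. It states that if $\GG$ is coamenable and of Kac type, then for every proper length function $\ell$,
\begin{equation}\label{eq:star}\tag{$*$}
\begin{gathered}
(C(\GG),L_\ell)\text{ is a compact quantum metric space}\\
\Longleftrightarrow\quad (C_z(\GG),L_\ell)\text{ is a compact quantum metric space.}
\end{gathered}
\end{equation}
The second condition is verified in \cite{AK25} for $SU(2)$, $SO(3)$, $O_2^+$ and $S_4^+$. Larger classes have been reached by changing the seminorm. Bhowmick, Voigt and Zacharias \cite{BVZ15} and Peng \cite{Pen26} use iterated commutators, with a modular correction in the non-Kac case, and Peng and Wang \cite{PW26} prove \eqref{eq:star} for iterated commutators under the same two hypotheses.

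The present paper keeps the single commutator. We ask whether \eqref{eq:star} survives without its hypotheses, and when its two conditions actually hold. Our first result moves the Kac property from the assumptions to the conclusion, for a class which includes the $q$-deformations of all simply connected compact semisimple Lie groups.

\begin{theoremletter}\label{thm:A}
Let $\GG$ be a coamenable compact quantum group with the fusion rules of a compact connected Lie group, and let $\ell$ be a proper length function.
\begin{itemize}
\item[(i)] $(C(\GG),L_\ell)$ is a compact quantum metric space if and only if $\GG$ is of Kac type and $(C_z(\GG),L_\ell)$ is a compact quantum metric space.
\item[(ii)] If $\ell$ is a word length, then $(C_z(\GG),L_\ell)$ is always a compact quantum metric space. Hence $(C(\GG),L_\ell)$ is one if and only if $\GG$ is of Kac type.
\end{itemize}
\end{theoremletter}

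In particular, \eqref{eq:star} is false for the standard word length on $SU_q(2)$, $0<|q|<1$, and no length function at all turns $C(SU_q(2))$ into a compact quantum metric space. (Other Dirac operators do, by work of Kaad and Kyed \cite{KK22}.) The proof bounds $L_\ell$, on elements built from quantum characters, by the variance of $\ell$ over the components of a tensor product. That a small variance obstructs the quantum metric property was discovered for groups in \cite{AK26}. Here the variance is small because the quantum dimensions grow exponentially.

On the positive side, a growth condition makes it unnecessary to examine the central functions. For $\GG$ of Kac type, put $V(r):=\sum_{\ell(\alpha)\leq r}(\dim\alpha)^2$. We say that $\ell$ has \emph{bounded doubling} if it is proper and $\sup_{r\geq 1}V(2r)/V(r)<\infty$.

\begin{theoremletter}\label{thm:B}
If $\GG$ is a compact quantum group of Kac type and $\ell$ has bounded doubling, then $(C(\GG),L_\ell)$ is a compact quantum metric space. This remains true when $L_\ell$ is given its maximal domain.
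\end{theoremletter}

For duals of discrete groups this is the theorem of Christ and Rieffel \cite{CR17}, and our proof adapts their cut-off functions. The example $SU_q(2)$ shows that the Kac assumption is needed here as well.

To test coamenability, we turn to the free orthogonal quantum groups $O_F^+$, where $F\in GL_N(\CC)$, $N\geq 2$ and $F\bar F=\pm1$. These are exactly the compact quantum groups with the fusion rules of $SU(2)$ \cite{Ban96}. They are of Kac type precisely when $F$ is unitary, and coamenable precisely when $N=2$ \cite{Ban97}. For $0<s\leq 1$, the formula $\ell_s(n):=n^s$ defines a proper length function on $\Irred(O_F^+)=\NN_0$, and $\ell_1$ is the standard word length.

\begin{theoremletter}\label{thm:C}
The pair $(C_z(O_F^+),L_{\ell_s})$ is a compact quantum metric space for all $F$ and all $0<s\leq 1$. For the full algebra the following hold.
\begin{itemize}
\item[(i)] If $F$ is not unitary, then no proper length function $\ell$ makes $(C(O_F^+),L_\ell)$ a compact quantum metric space.
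\item[(ii)] If $F$ is unitary, then $(C(O_F^+),L_{\ell_1})$ is a compact quantum metric space.
\item[(iii)] If $F$ is unitary and $0<s\leq \frac12$, then $(C(O_F^+),L_{\ell_s})$ is a compact quantum metric space if and only if $N=2$.
\end{itemize}
\end{theoremletter}

Part (ii) follows quickly from estimates of Vergnioux \cite{Ver07} and the criterion in \cite{OR05}; the new constructions are in (i) and (iii). By (iii), \eqref{eq:star} fails for the Kac type quantum group $O_3^+$. Within this family we obtain a converse to the theorem of Austad and Kyed.

\begin{introcorollary}\label{cor:D}
Let $\GG$ be a compact quantum group with the fusion rules of $SU(2)$. Then \eqref{eq:star} holds for all proper length functions if and only if $\GG$ is coamenable and of Kac type.
\end{introcorollary}

We do not know whether the quantum metric property forces the Kac property in general, nor whether coamenability is needed in \eqref{eq:star} when $\GG$ is of Kac type and $\ell$ is a word length.

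\subsubsection*{Notation} Inner products are linear in the second variable. In contrast to \cite{AK25}, the symbol $d_\alpha$ denotes the \emph{quantum} dimension. The letter $C$ stands for positive constants which may change from line to line.

\section{Preliminaries}

\subsection{Compact quantum metric spaces}
Let $L$ be a $*$-invariant seminorm on an operator system $\X$ with $L(1)=0$. When $d_L$ metrizes the weak$^*$ topology, $L$ is called a \emph{Lip-norm}, and both $\X$ and its completion are called \emph{compact quantum metric spaces}. We only use this notion through the following criterion.

\begin{theorem}[{\cite[Theorem 1.8]{Rie98}, \cite[Proposition 1.3]{OR05}}]\label{thm:rieffel}
Let $\varphi$ be a state on $\X$. The following are equivalent: $L$ is a Lip-norm; the image of $\{x\mid L(x)\leq 1\}$ in $\X/\CC$ is totally bounded; the set $\{x\mid L(x)\leq1,\ \varphi(x)=0\}$ is totally bounded.
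\end{theorem}

In particular, a Lip-norm restricts to a Lip-norm on every operator subsystem.

\subsection{Quantum groups}
Our general reference is \cite{NT13}. We work with the reduced $C^*$-algebra $C(\GG)\subseteq\BB(L^2(\GG))$, on which the Haar state $h$ is faithful. We write $\Lambda$ for the GNS map, $\Delta$ for the comultiplication, and $\Pol(\GG)$ for the dense Hopf $*$-algebra. The quantum group is \emph{coamenable} if the counit $\epsilon$ of $\Pol(\GG)$ extends to a character on $C(\GG)$, and of \emph{Kac type} if $h$ is a trace.

\subsubsection{Corepresentation theory}
For $\alpha\in\Irred(\GG)$, fix a unitary representative $u^\alpha\in\BB(H_\alpha)\tens\Pol(\GG)$ and put $u^\alpha_{\xi,\eta}:=(\inn{\xi,\cdot\,\eta}\tens\id)(u^\alpha)$. The coefficient spaces decompose $L^2(\GG)$ orthogonally, and we let $p_\alpha$ denote the corresponding projections. There are positive invertible operators $Q_\alpha$ on $H_\alpha$, with $d_\alpha:=\Tr Q_\alpha=\Tr Q_\alpha^{-1}$, such that
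\begin{equation}\label{eq:schur}
\begin{aligned}
h\big((u^\alpha_{\xi,\eta})^*u^\alpha_{\xi',\eta'}\big)&=d_\alpha^{-1}\inn{\xi',Q_\alpha\xi}\inn{\eta,\eta'},\\
h\big(u^\alpha_{\xi,\eta}(u^\alpha_{\xi',\eta'})^*\big)&=d_\alpha^{-1}\inn{\xi,\xi'}\inn{\eta',Q_\alpha^{-1}\eta};
\end{aligned}
\end{equation}
see \cite[Section 1.4]{NT13}. The Kac property means that $Q_\alpha=1$ for all $\alpha$.

Let $N_{\alpha,\beta}^\gamma$ be the multiplicity of $\gamma$ in $\alpha\boxtimes\beta$, so that $d_\alpha d_\beta=\sum_\gamma N_{\alpha,\beta}^\gamma d_\gamma$. Fix a set $I_{\alpha,\beta}^\gamma$ of $N_{\alpha,\beta}^\gamma$ isometric intertwiners $\iota\colon H_\gamma\to H_\alpha\tens H_\beta$ with orthogonal ranges. Then $\iota Q_\gamma=(Q_\alpha\tens Q_\beta)\iota$ and
\begin{equation}\label{eq:product}
u^\alpha_{\xi,\eta}u^\beta_{\xi',\eta'}=\sum_\gamma\sum_{\iota\in I_{\alpha,\beta}^\gamma}u^\gamma_{\iota^*(\xi\tens\xi'),\,\iota^*(\eta\tens\eta')}.
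\end{equation}
In an orthonormal basis with $Q_\alpha e_j=r_je_j$, unitarity of the conjugate corepresentation gives $\sum_jr_j(u^\alpha_{ij})^*u^\alpha_{kj}=\delta_{ik}r_i$. It follows that the partial trace $\tau_\alpha:=\Tr(Q_\alpha\,\cdot)\tens\id$ maps intertwiners to intertwiners. For $\iota\in I_{\alpha,\beta}^\gamma$ and $\iota'\in I_{\alpha,\beta'}^\gamma$, Schur's lemma therefore yields
\begin{equation}\label{eq:partial}
\tau_\alpha(\iota\,\iota'^*)=\delta_{\beta,\beta'}\,\delta_{\iota,\iota'}\,\frac{d_\gamma}{d_\beta}\,1,
\end{equation}
the scalar being found by applying $\Tr(Q_\beta\,\cdot)$.

\subsubsection{The algebra of central functions}\label{sec:central}
The characters $\chi_\alpha:=\sum_iu^\alpha_{ii}$ span a dense $*$-subalgebra $\Pol_z(\GG)$ of $C_z(\GG)$; see \cite[Section 2.2]{AK25}. They are orthonormal in $L^2(\GG)$ and multiply according to the fusion rules. Since $h$ is faithful, $C_z(\GG)$ acts isometrically on the closed span of the vectors $\Lambda(\chi_\alpha)$. The norm on $\Pol_z(\GG)$ thus depends only on the numbers $N_{\alpha,\beta}^\gamma$.

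We say that $\GG$ \emph{has the fusion rules of} a compact group $K$ if some bijection $\Irred(\GG)\to\Irred(K)$ preserves these numbers. In that case, $C_z(\GG)$ is the algebra of continuous class functions on $K$ with the supremum norm.

\section{Estimates for the Dirac operator}

A \emph{length function} is a map $\ell\colon\Irred(\GG)\to[0,\infty)$ which vanishes at the trivial class $e$, is invariant under conjugation, and satisfies $\ell(\gamma)\leq\ell(\alpha)+\ell(\beta)$ when $N_{\alpha,\beta}^\gamma\neq0$. By Frobenius reciprocity,
\begin{equation}\label{eq:triangle}
|\ell(\gamma)-\ell(\beta)|\leq\ell(\alpha)\qquad\text{whenever } N_{\alpha,\beta}^\gamma\neq0\text{ or }N_{\beta,\alpha}^\gamma\neq 0.
\end{equation}
We always assume that $\ell$ is \emph{proper}, meaning that it vanishes only at $e$ and has finite sublevel sets. The \emph{word length} of a finite, symmetric, generating set assigns to $\alpha$ the least number of generators whose tensor product contains $\alpha$.

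For any function $g\colon\Irred(\GG)\to\RR$, let $D_g$ be the self-adjoint operator $\sum_\alpha g(\alpha)p_\alpha$. Expressions involving such operators are understood on $\Lambda(\Pol(\GG))$. The seminorm $L_\ell(a):=\|[D_\ell,a]\|$ is finite on $\Pol(\GG)$, which is its domain unless we say otherwise. Its \emph{maximal domain} $C_{\Lip}(\GG)$ consists of those $a\in C(\GG)$ which preserve the domain of $D_\ell$ and have bounded commutator with it. Applying the commutator to $\Lambda(1)$ shows that
\begin{equation}\label{eq:L2}
\|\Lambda(a)\|\leq \frac{L_\ell(a)}{\min_{\alpha\neq e}\ell(\alpha)}\qquad\text{for } a\in C_{\Lip}(\GG)\text{ with }h(a)=0.
\end{equation}
We denote the spectral projections of $D_\ell$ by $P_I$, $I\subseteq\RR$. The next two lemmas are standard; for groups, the first one appears in \cite{CR17}.

\begin{lemma}\label{lem:corner}
For $a\in C_{\Lip}(\GG)$ and $0\leq r<s$ one has $\|P_{[s,\infty)}aP_{[0,r]}\|\leq L_\ell(a)/(s-r)$.
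\end{lemma}
\begin{proof}
For $s'>s$, the operator $X:=P_{[s,s']}aP_{[0,r]}$ acts between finite-dimensional spaces, and $X=\int_0^\infty e^{-tD_\ell}[D_\ell,X]e^{tD_\ell}\,dt$. The integrand has norm at most $e^{-t(s-r)}L_\ell(a)$. Now let $s'\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $X$ be a bounded operator preserving $\Lambda(\Pol(\GG))$, and suppose that $p_\gamma Xp_\beta=0$ whenever $|\ell(\gamma)-g(\beta)|>\delta$. Then $\|D_\ell X-XD_g\|\leq\delta\|X\|$.
\end{lemma}
\begin{proof}
For unit vectors $\zeta,\zeta'\in\Lambda(\Pol(\GG))$, the function $t\mapsto\inn{\zeta',e^{itD_\ell}Xe^{-itD_g}\zeta}$ is a finite exponential sum with frequencies in $[-\delta,\delta]$, and it is bounded by $\|X\|$. Bernstein's inequality bounds its derivative at $0$ by $\delta\|X\|$.
\end{proof}

All our negative results are deduced from the following observation.

\begin{lemma}\label{lem:obstruction}
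Suppose that there are $x_k\in\Pol(\GG)$ and functions $g_k\colon\Irred(\GG)\to\RR$ with
\[
\|x_k\|=1,\qquad h(x_kx_k^*)\longrightarrow0,\qquad\sup_k\|D_\ell x_k-x_kD_{g_k}\|<\infty.
\]
Then $(C(\GG),L_\ell)$ is not a compact quantum metric space.
\end{lemma}
\begin{proof}
With $Y_k:=D_\ell x_k-x_kD_{g_k}$ we have $[D_\ell,x_kx_k^*]=Y_kx_k^*-x_kY_k^*$, so $L_\ell(x_kx_k^*)$ is bounded. If $L_\ell$ were a Lip-norm, Theorem \ref{thm:rieffel} would give a norm convergent subsequence of $(x_kx_k^*)$. Its limit would be positive, of norm one and annihilated by $h$. This is impossible, since $h$ is faithful.
\end{proof}

\section{Quantum characters and variance}

For $\alpha,\beta\in\Irred(\GG)$, consider the probability measure
\[
\PP_{\alpha,\beta}(\gamma):=\frac{N_{\alpha,\beta}^\gamma d_\gamma}{d_\alpha d_\beta}
\]
on $\Irred(\GG)$, and let $\sigma_\ell(\alpha)^2$ be the supremum over $\beta$ of the variance of $\ell$ under $\PP_{\alpha,\beta}$. In this section we relate $\sigma_\ell(\alpha)$ to the Dirac operator. We fix $\alpha$ and an orthonormal basis with $Q_\alpha e_j=r_je_j$, and abbreviate $u^\alpha_{ij}$ to $u_{ij}$.

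\begin{lemma}\label{lem:markov}
For $\gamma\in\Irred(\GG)$ and $\zeta\in\Lambda(\Pol(\GG))$ it holds that
\[
\sum_{i,j}\frac{r_j}{d_\alpha}\|p_\gamma u_{ij}\zeta\|^2=\sum_\beta\PP_{\alpha,\beta}(\gamma)\|p_\beta\zeta\|^2.
\]
\end{lemma}
\begin{proof}
We compare the associated sesquilinear forms on $\zeta=\Lambda(u^\beta_{\xi,\eta})$ and $\zeta'=\Lambda(u^{\beta'}_{\xi',\eta'})$. Let $\iota$ run through $I_{\alpha,\beta}^\gamma$ and $\iota'$ through $I_{\alpha,\beta'}^\gamma$. By \eqref{eq:product}, \eqref{eq:schur} and \eqref{eq:partial},
\begin{align*}
\sum_{i,j}r_j\inn{p_\gamma u_{ij}\zeta,p_\gamma u_{ij}\zeta'}
&=\frac1{d_\gamma}\sum_{\iota,\iota',i,j}r_j\inn{\iota'^*(e_i\tens\xi'),Q_\gamma\iota^*(e_i\tens\xi)}\inn{\iota^*(e_j\tens\eta),\iota'^*(e_j\tens\eta')}\\
&=\frac1{d_\gamma}\sum_{\iota,\iota'}\inn{\xi',\tau_\alpha(\iota'\iota^*)Q_\beta\xi}\inn{\eta,\tau_\alpha(\iota\,\iota'^*)\eta'}\\
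&=N_{\alpha,\beta}^\gamma\frac{d_\gamma}{d_\beta}\inn{\zeta,\zeta'}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:variance}
Let $\GG$ be coamenable. If there are $\alpha_k\in\Irred(\GG)$ with $d_{\alpha_k}\to\infty$ and $\sup_k\sigma_\ell(\alpha_k)<\infty$, then $(C(\GG),L_\ell)$ is not a compact quantum metric space.
\end{prop}
\begin{proof}
Consider the normalised quantum character $x_\alpha:=\sum_j\frac{r_j}{d_\alpha}u_{jj}$. It is a convex combination of contractions and $\epsilon(x_\alpha)=1$, so coamenability gives $\|x_\alpha\|=1$. By \eqref{eq:schur}, $h(x_\alpha x_\alpha^*)=d_\alpha^{-2}$.

Let $g(\beta)$ be the mean of $\ell$ under $\PP_{\alpha,\beta}$, and put $Y_{ij}:=D_\ell u_{ij}-u_{ij}D_g$. Then $p_\gamma Y_{ij}\zeta=p_\gamma u_{ij}(\ell(\gamma)-D_g)\zeta$. Convexity and Lemma \ref{lem:markov} now give
\begin{align*}
\|(D_\ell x_\alpha-x_\alpha D_g)\zeta\|^2&\leq\sum_{i,j}\frac{r_j}{d_\alpha}\|Y_{ij}\zeta\|^2\\
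&=\sum_{\beta,\gamma}\PP_{\alpha,\beta}(\gamma)\big(\ell(\gamma)-g(\beta)\big)^2\|p_\beta\zeta\|^2\leq\sigma_\ell(\alpha)^2\|\zeta\|^2.
\end{align*}
Hence Lemma \ref{lem:obstruction} applies to the sequence $(x_{\alpha_k})$.
\end{proof}

\begin{example}
For $SU_q(2)$ with $0<|q|<1$ one has $|q|^{-n}\leq d_n\leq|q|^{-n}/(1-q^2)$, and therefore $\PP_{k,n}(k+n-2j)\leq q^{2j}/(1-q^2)$. Moreover, $|\ell(k+n-2j)-\ell(k+n)|\leq2j\ell(1)$ by \eqref{eq:triangle}. So $\sigma_\ell$ is bounded for every $\ell$, and $L_\ell$ is never a Lip-norm.
\end{example}

\section{Fusion rules of Lie groups}

The aim of this section is to prove Theorem \ref{thm:A}. Throughout, $\GG$ has the fusion rules of a compact connected Lie group $K$. Fix a maximal torus $T\subseteq K$ with character lattice $P$ and Weyl group $\mathcal W$, a $\mathcal W$-invariant inner product $(\cdot,\cdot)$ on $E:=P\tens\RR$, and a set $\Phi_+$ of positive roots. Let $\mu_0$ be the sum of the positive roots, so that $(\mu_0,a)>0$ for all $a\in\Phi_+$. We identify $\Irred(\GG)$ with the set $P_+$ of dominant weights. Let $m_\lambda(\nu)$ be the multiplicity of the weight $\nu$ in the irreducible $K$-module $V_\lambda$, and put
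\[
\ch_\lambda(z):=\sum_\nu m_\lambda(\nu)e^{(\nu,z)}\qquad(z\in E).
\]
We need two classical facts; see for instance \cite[\S 21 and \S 24]{Hum72}.
\begin{itemize}
\item[(a)] $N_{\lambda,\mu}^{\lambda+\mu}=1$, and if $N_{\lambda,\mu}^\gamma\neq0$ then $\gamma-\mu$ is a weight of $V_\lambda$.
\item[(b)] If $\mu+\nu\in P_+$ for all weights $\nu$ of $V_\lambda$, then $N_{\lambda,\mu}^{\mu+\nu}=m_\lambda(\nu)$.
\end{itemize}

\begin{lemma}\label{lem:lipschitz}
There is a constant $C_\ell$ with $|\ell(\gamma)-\ell(\gamma')|\leq C_\ell|\gamma-\gamma'|$ for all $\gamma,\gamma'\in P_+$.
\end{lemma}
\begin{proof}
Choose a finite set $S\subseteq P_+$ generating the group $P$. By (a) and \eqref{eq:triangle}, adding an element of $S$ to a dominant weight changes $\ell$ by at most $\max_S\ell$. Starting from $\gamma$ and from $\gamma'$, one reaches a common weight after at most $C|\gamma-\gamma'|$ such additions.
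\end{proof}

\subsection{The variance is bounded in the non-Kac case}
We first describe the quantum dimensions. The description is presumably known, and the proof is the extreme point argument of Choquet and Deny \cite{CD60}.

\begin{lemma}\label{lem:dimension}
There is a dominant $z\in E$ with $d_\lambda=\ch_\lambda(z)$ for all $\lambda\in P_+$. If $\GG$ is not of Kac type, then $\Phi_z:=\{a\in\Phi_+\mid(a,z)>0\}$ is non-empty.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the convex set of functions $f\colon P\to[0,\infty)$ with $f(0)=1$ and
\[
\sum_\nu m_\lambda(\nu)f(\mu+\nu)=d_\lambda f(\mu)\qquad(\lambda\in P_+,\ \mu\in P).
\]
Each $\nu\in P$ is a weight of some $V_\lambda$, and then $f(\mu+\nu)\leq d_\lambda f(\mu)$. So the elements of $\mathcal C$ are strictly positive, and $\mathcal C$ is compact for pointwise convergence. By (b), the functions $\nu\mapsto d_{n\mu_0+\nu}/d_{n\mu_0}$ are defined at any given point, and satisfy any given one of the equations, once $n$ is large. They are therefore pointwise bounded, and a subsequence converges to an element of $\mathcal C$. Thus $\mathcal C$ has an extreme point $f$. The convex decompositions
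\[
f=\sum_\nu\frac{m_\lambda(\nu)f(\nu)}{d_\lambda}\cdot\frac{f(\nu+\cdot\,)}{f(\nu)}
\]
force $f(\nu+\mu)=f(\nu)f(\mu)$. Hence $f=e^{(\cdot,z)}$ for some $z\in E$, and $d_\lambda=\ch_\lambda(z)$. As $\ch_\lambda$ is $\mathcal W$-invariant, we may take $z$ dominant.

If $\Phi_z$ is empty, then $d_\lambda=e^{(\lambda,z)}\dim V_\lambda$, and $d_\lambda=d_{\bar\lambda}$ gives $z=0$. Now $\|Q_\lambda\|^k=\|Q_\gamma\|\leq d_\gamma=\dim V_\gamma$ for some component $\gamma$ of the $k$-th tensor power of $\lambda$. By Weyl's dimension formula this grows at most polynomially in $k$. Thus $Q_\lambda\leq1$, and $\Tr Q_\lambda=\Tr Q_\lambda^{-1}$ gives $Q_\lambda=1$.
\end{proof}

\begin{prop}\label{prop:bounded-variance}
If $\GG$ is not of Kac type, then there is a $\lambda\in P_+$ such that $d_{k\lambda}\to\infty$ and $\sup_k\sigma_\ell(k\lambda)<\infty$.
\end{prop}
\begin{proof}
Let $\lambda$ be the sum of the roots in $\Phi_z$. If $a\in\Phi_+\setminus\Phi_z$, then the reflection in $a$ fixes $z$ and so permutes $\Phi_z$; hence $(\lambda,a)=0$. If $a\in\Phi_z$ is simple, then $\mu_0-\lambda$ is a sum of simple roots other than $a$; hence $(\lambda,a)\geq(\mu_0,a)>0$. So $\lambda\in P_+$, and $d_{k\lambda}\geq e^{k(\lambda,z)}\to\infty$.

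For $\mu\in P_+$, let $U_\mu\subseteq V_\mu$ be the sum of the weight spaces with $(\nu,z)=(\mu,z)$. By the Poincar\'e--Birkhoff--Witt theorem, $V_\mu$ is spanned by the ordered monomials in the root vectors for $-\Phi_z$, applied to $U_\mu$. With $C_0:=\prod_{a\in\Phi_z}(1-e^{-(a,z)/2})^{-1}$ we obtain
\[
e^{-(\mu,z)/2}d_\mu\leq\ch_\mu(z/2)\leq C_0\,e^{(\mu,z)/2}\dim U_\mu\leq C_0\,e^{-(\mu,z)/2}d_\mu,
\]
where the first inequality holds because $(\nu,z)\leq(\mu,z)$ for all weights $\nu$. Since $\sum_\gamma N_{\alpha,\mu}^\gamma\ch_\gamma=\ch_\alpha\ch_\mu$, it follows that
\begin{equation}\label{eq:moment}
\sum_\gamma\PP_{\alpha,\mu}(\gamma)\,e^{(\alpha+\mu-\gamma,z)/2}\leq\frac{e^{(\alpha+\mu,z)/2}}{d_\alpha d_\mu}\ch_\alpha(z/2)\ch_\mu(z/2)\leq C_0^2
\end{equation}
for all $\alpha,\mu\in P_+$.

Now take $\alpha=k\lambda$. As $\alpha$ is orthogonal to $\Phi_+\setminus\Phi_z$, the space $U_\alpha$ is the highest weight line. By (a), whenever $\PP_{\alpha,\mu}(\gamma)\neq0$ the difference $\theta:=\alpha+\mu-\gamma$ is therefore a sum of roots from $\Phi_z$. Thus $|\theta|\leq C_1(\theta,z)$ with $C_1:=\max_{a\in\Phi_z}|a|/(a,z)$, and Lemma \ref{lem:lipschitz} gives
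\[
\big(\ell(\gamma)-\ell(\alpha+\mu)\big)^2\leq C_\ell^2C_1^2(\theta,z)^2\leq8C_\ell^2C_1^2\,e^{(\theta,z)/2}.
\]
Combining this with \eqref{eq:moment}, we get $\sigma_\ell(k\lambda)^2\leq8C_\ell^2C_1^2C_0^2$ for all $k$.
\end{proof}

\subsection{Word lengths on the central functions}

\begin{prop}\label{prop:central-lie}
If $\ell$ is a word length, then $(C_z(\GG),L_\ell)$ is a compact quantum metric space.
\end{prop}
\begin{proof}
By Section \ref{sec:central}, we may view $\Pol_z(\GG)$ as the $\mathcal W$-invariant trigonometric polynomials $f(t)=\sum_\nu\hat f(\nu)t^\nu$ on $T$, with the supremum norm. For $y\in E$, put $\partial_yf(t):=\sum_\nu(\nu,y)\hat f(\nu)t^\nu$. Let $E_0$ be the set of $y$ for which there is a $C$ with $\|\partial_yf\|_\infty\leq CL_\ell(f)$ for all $f\in\Pol_z(\GG)$. This is a $\mathcal W$-invariant subspace of $E$. It suffices to show that $E_0=E$, for then the $L_\ell$-unit ball is uniformly Lipschitz on $T$, and the Arzel\`a--Ascoli theorem and Theorem \ref{thm:rieffel} apply.

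Since $\ell$ is a word length, (a) provides a $c>0$ with $\ell(\mu)\geq c|\mu|$ for all $\mu$. Fix $\lambda\in P_+$, and put $B_n:=\{\nu\in P\mid|\nu|\leq n\}$ and $F_{n,j}:=n^2\mu_0+j\lambda+B_n$. For $\nu\in P$ and $n$ large, define
\[
b_n(\nu):=\frac1{n^3|B_n|}\sum_{j=0}^{n^3-1}\sum_{\mu\in F_{n,j}}\big(\ell(\mu+\nu)-\ell(\mu)\big).
\]
Translation by a fixed weight moves only a fraction $O(1/n)$ of the points of $B_n$ out of $B_n$. By Lemma \ref{lem:lipschitz} we therefore have $|b_n(\nu)|\leq C_\ell|\nu|$ and $b_n(\nu+\nu')=b_n(\nu)+b_n(\nu')+O(1/n)$. For $\nu=\lambda$ the sum over $j$ telescopes, which gives $b_n(\lambda)\geq c|\lambda|-O(1/n)$. A subsequence of $(b_n)$ thus converges pointwise to $(\cdot,y)$, for some $y\in E$ with
\begin{equation}\label{eq:y}
|y|\leq C_\ell\qquad\text{and}\qquad(\lambda,y)\geq c|\lambda|.
\end{equation}

We claim that $y\in E_0$. Fix $f\in\Pol_z(\GG)$ and $t\in T$. For large $n$, (b) shows that $f\chi_\mu=\sum_\nu\hat f(\nu)\chi_{\mu+\nu}$ for all $j\geq0$ and $\mu\in F_{n,j}$. The unit vectors $\zeta_j:=|B_n|^{-1/2}\sum_{\mu\in F_{n,j}}t^{-\mu}\Lambda(\chi_\mu)$ therefore satisfy
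\[
\frac1{n^3}\sum_{j=0}^{n^3-1}\inn{\zeta_j,[D_\ell,f]\zeta_j}=\sum_\nu b_n(\nu)\hat f(\nu)t^\nu+O(1/n).
\]
Passing to the limit gives $|\partial_yf(t)|\leq L_\ell(f)$, as claimed.

By \eqref{eq:y}, the orthogonal projection of $\lambda$ onto $E_0$ has length at least $c|\lambda|/C_\ell$. This bound extends from $P_+$ to $P$ by $\mathcal W$-invariance, and then to $E$ by scaling and density. Hence $E_0=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $L_\ell$ is a Lip-norm on $\Pol(\GG)$, then it restricts to one on $\Pol_z(\GG)$, and $\GG$ is of Kac type by Propositions \ref{prop:variance} and \ref{prop:bounded-variance}. The converse implication is \cite[Theorem A]{AK25}. This proves (i), and (ii) follows from (i) and Proposition \ref{prop:central-lie}.
\end{proof}

\section{Approximations of the counit under bounded doubling}

In this section $\GG$ is of Kac type, and $V(2r)\leq\kappa V(r)$ for all $r\geq1$. In \cite{AK25} the counit is approximated by states. Following the cut-off technique of \cite{CR17}, we use non-positive functionals instead, which have the advantage of agreeing exactly with the counit on a large ball.

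Put $k_r:=\sum_{\ell(\alpha)\leq r}d_\alpha\chi_\alpha$. By \eqref{eq:schur}, $h(k_r^*y)=\epsilon(y)$ for every coefficient $y$ of a class of length at most $r$. In particular, $\|\Lambda(k_r)\|^2=\epsilon(k_r)=V(r)$. For $s>r$, define a functional on $\BB(L^2(\GG))$ and a map on $C(\GG)$ by
\[
\psi_{s,r}(X):=V(r)^{-1}\inn{\Lambda(k_s),X\Lambda(k_r)},\qquad\Theta_{s,r}:=(\id\tens\psi_{s,r})\Delta,
\]
and set $\Theta_r:=\Theta_{2r,r}$. Note that $\|\Theta_r\|\leq\kappa^{1/2}$ for $r\geq1$.

\begin{lemma}\label{lem:cutoff}
The map $\Theta_{s,r}$ preserves the coefficient space of each $\alpha$. It is the identity there if $\ell(\alpha)\leq s-r$, and zero if $\ell(\alpha)>s+r$.
\end{lemma}
\begin{proof}
We have $\Theta_{s,r}(u^\alpha_{ij})=\sum_ku^\alpha_{ik}\psi_{s,r}(u^\alpha_{kj})$. By \eqref{eq:triangle}, the product $u^\alpha_{kj}k_r$ only involves classes $\gamma$ with $|\ell(\gamma)-\ell(\alpha)|\leq r$. So $\psi_{s,r}(u^\alpha_{kj})$ equals $V(r)^{-1}\epsilon(u^\alpha_{kj}k_r)=\delta_{kj}$ in the first case, and zero in the second.
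\end{proof}

\begin{prop}\label{prop:jackson}
For $a\in C_{\Lip}(\GG)$ and $r\geq1$ it holds that
\[
\|a-\Theta_r(a)\|\leq\frac{3\kappa^{5/2}}{2r}L_\ell(a).
\]
\end{prop}
\begin{proof}
Lemma \ref{lem:cutoff} gives $\Theta_{3r}\Theta_{10r,r}=\Theta_{3r}$ and $\Theta_{3r}\Theta_r=\Theta_r$, and therefore
\begin{equation}\label{eq:factor}
\Theta_{3r}-\Theta_r=\Theta_{3r}(\Theta_{10r,r}-\Theta_{2r,r}).
\end{equation}
Recall that $\Delta(a)=W^*(1\tens a)W$ for the unitary given by $W^*(\Lambda(x)\tens\Lambda(y))=(\Lambda\tens\Lambda)(\Delta(y)(x\tens1))$. It commutes with every $1\tens p_\alpha$; compare \cite[Lemma 4.3]{AK25}. The functional $\psi:=\psi_{10r,r}-\psi_{2r,r}$ satisfies $\psi(X)=\psi(P_{[2r,\infty)}XP_{[0,r]})$, so
\[
(\Theta_{10r,r}-\Theta_{2r,r})(a)=(\id\tens\psi)\big(W^*(1\tens P_{[2r,\infty)}aP_{[0,r]})W\big).
\]
Moreover, $\|\psi\|\leq(V(10r)/V(r))^{1/2}\leq\kappa^2$. From \eqref{eq:factor} and Lemma \ref{lem:corner} we get
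\[
\|\Theta_{3r}(a)-\Theta_r(a)\|\leq\kappa^{5/2}L_\ell(a)/r.
\]
The maps $\Theta_r$ are uniformly bounded and eventually fix each element of $\Pol(\GG)$, so $\Theta_{3^jr}(a)\to a$. Summing the last estimate over the radii $3^jr$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal E:=\{a\in C_{\Lip}(\GG)\mid L_\ell(a)\leq1,\ h(a)=0\}$. By Lemma \ref{lem:cutoff} and continuity, $\Theta_r(a)$ is a linear function of the vector $P_{[0,3r]}\Lambda(a)$, which lies in a finite-dimensional space. So $\Theta_r(\mathcal E)$ is totally bounded, by \eqref{eq:L2}. Letting $r\to\infty$ in Proposition \ref{prop:jackson} shows that $\mathcal E$ is totally bounded, and Theorem \ref{thm:rieffel} applies.
\end{proof}

\section{Free orthogonal quantum groups}

This section contains the proofs of Theorem \ref{thm:C} and Corollary \ref{cor:D}. We write $\GG=O_F^+$ and begin with the central functions.

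\begin{prop}\label{prop:central-su2}
For $0<s\leq1$, the pair $(C_z(\GG),L_{\ell_s})$ is a compact quantum metric space.
\end{prop}
\begin{proof}
Identify $\Pol_z(\GG)$ with the even trigonometric polynomials $f=\sum_m\hat f(m)e^{im\theta}$, via $\chi_n=\sin((n+1)\theta)/\sin\theta$. Then
\[
\inn{\Lambda(\chi_l),f\Lambda(\chi_n)}=\hat f(l-n)-\hat f(l+n+2).
\]
Assume that $L_{\ell_s}(f)\leq1$. For integers $1\leq r\leq R$, consider the Hankel matrix $\Gamma(R,r):=(\hat f(R+a+b))_{0\leq a,b<r}$. The block of $f$ with rows $l=2R+r-1+a$ and columns $n=R+b$ equals
\[
\Gamma(R,r)J-\Gamma(3R+r+1,r),
\]
where $J$ reverses the order of the columns. By concavity, $l^s-n^s\geq(3^s-2^s)R^s$ throughout this block. Lemma \ref{lem:corner} thus gives
\[
\|\Gamma(R,r)\|\leq\|\Gamma(3R+r+1,r)\|+(3^s-2^s)^{-1}R^{-s}.
\]
As $\hat f$ has finite support, iteration yields $\|\Gamma(R,r)\|\leq CR^{-s}$, with $C$ depending only on $s$.

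Let $w_{c}(m):=\max(0,1-|m-c|/r)$. Then
\[
\Big|\sum_mw_{R+r-1}(m)\hat f(m)e^{im\theta}\Big|=\frac1r\Big|\sum_{0\leq a,b<r}\hat f(R+a+b)e^{i(a+b)\theta}\Big|\leq CR^{-s}.
\]
Let $v_r$ be the even function which is $1$ on $[0,r]$, affine on $[r,2r]$ and $0$ on $[2r,\infty)$, and let $f_r$ have Fourier coefficients $v_r\hat f$. On the positive integers, $v_{2r}-v_r=w_{2r}+\frac12w_{3r}$. Since $f$ is even, we obtain $\|f_{2r}-f_r\|_\infty\leq Cr^{-s}$, and hence $\|f-f_r\|_\infty\leq Cr^{-s}$. Finally, $|\hat f(m)|=\|\Gamma(m,1)\|\leq C$ for $m\geq1$. So, modulo constants, $f_r$ stays in a bounded subset of a finite-dimensional space, and Theorem \ref{thm:rieffel} applies.
\end{proof}

\subsection{The multiplication formula}
Until the proof of Theorem \ref{thm:C}, we exclude the case where $N=2$ and $F$ is unitary. Then $d_1=q+q^{-1}$ with $0<q<1$, and $d_n=[n+1]$, where $[m]:=(q^{-m}-q^m)/(q^{-1}-q)$.

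Put $H:=\CC^N$. The vector $t:=\sum_ie_i\tens Fe_i$ is invariant, and defines the bilinear form $B(\xi,\eta):=\inn{t,\xi\tens\eta}$. We write elementary tensors as words. For $0\leq j\leq\min(k,n)$, define a bilinear contraction $\circ_j\colon H^{\tens k}\times H^{\tens n}\to H^{\tens(k+n-2j)}$ by
\[
(\xi_k\cdots\xi_1)\circ_j(\eta_1\cdots\eta_n):=B(\xi_1,\eta_1)\cdots B(\xi_j,\eta_j)\ \xi_k\cdots\xi_{j+1}\eta_{j+1}\cdots\eta_n.
\]
The $n$-th irreducible corepresentation acts on the subspace $H_n\subseteq H^{\tens n}$ of tensors which vanish when $B$ is applied to any two neighbouring legs. Let $\pi_n$ be the orthogonal projection onto $H_n$.

For $l=k+n-2j$, the map $H_k\tens H_n\to H_l$, $\xi\tens\eta\mapsto\pi_l(\xi\circ_j\eta)$, is an intertwiner and hence a multiple of a coisometry. The square of its norm is
\begin{equation}\label{eq:theta}
\vartheta_{k,n,j}=\frac{[j]!\,[k-j]!\,[n-j]!\,[l+j+1]!}{[k]!\,[n]!\,[l+1]!};
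\end{equation}
see \cite[Lemma 4.8]{Ver07}, \cite[(5) and (6)]{BC18} and \cite[Section 3]{BVY21}. We have $[m]!=q^{-m(m-1)/2}(1-q^2)^{-m}\prod_{i\leq m}(1-q^{2i})$. Inserting this in \eqref{eq:theta} shows that $q^j\vartheta_{k,n,j}$ lies between two positive constants depending only on $q$. The same is true for $q^j(d_kd_n/d_l)^{1/2}$.

Put $\mathcal F_n:=\overline{H^{\tens n}}\tens H^{\tens n}$ and $\mathcal K_n:=\overline{H_n}\tens H_n$, and let $\Pi_n\colon\mathcal F_n\to\mathcal K_n$ be the orthogonal projection. We extend $\circ_j$ to the spaces $\mathcal F_n$ by contracting in both factors. Define $\Psi\colon\mathcal K_n\to\Pol(\GG)$ by
\[
\Psi(\bar\xi\tens\eta):=d_n^{1/2}\,u^n_{Q_n^{-1/2}\xi,\,\eta}.
\]
By \eqref{eq:schur}, the map $\Lambda\circ\Psi$ identifies $\bigoplus_n\mathcal K_n$ unitarily with $L^2(\GG)$. Under this identification, \eqref{eq:product} becomes
\begin{equation}\label{eq:wick}
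\Psi(X)Z=\sum_{j=0}^{\min(k,n)}c_{k,n,j}\,\Pi_{k+n-2j}(X\circ_jZ)\qquad(X\in\mathcal K_k,\ Z\in\mathcal K_n).
\end{equation}
Here $c_{k,n,j}=(d_kd_n/d_l)^{1/2}/\vartheta_{k,n,j}$, so that $C_q^{-1}\leq c_{k,n,j}\leq C_q$ for a constant $C_q$. For a tensor $\xi$ we write $\{\xi\}:=\bar\xi\tens\xi$.

\begin{prop}\label{prop:nonkac}
If $F$ is not unitary, then $L_\ell$ is not a Lip-norm for any proper length function $\ell$.
\end{prop}
\begin{proof}
Choose a unit vector $v\in H$ with $Q_1v=rv$ and $r>1$. Since $Q_1\tens Q_1$ fixes $t$, we have $B(v,v)=0$, and so $v^k\in H_k$. Formula \eqref{eq:partial} for the isometry $d_1^{-1/2}t$ reads $\tau_1(tt^*)=1$. This implies that the functional $B(v,\cdot)$ has norm at most $r^{-1/2}$, and hence $\|\{v^k\}\circ_jZ\|\leq r^{-j}\|Z\|$.

Put $y_k:=\Psi(\{v^k\})$. Then $\|y_k\|\geq\|\Lambda(y_k)\|=1$, while $h(y_ky_k^*)=r^{-2k}$ by \eqref{eq:schur}. By \eqref{eq:wick}, $\|p_{k+n-2j}y_kp_n\|\leq C_qr^{-j}$. For fixed $j$, these blocks have orthogonal domains and orthogonal ranges. With $g_k(n):=\ell(k+n)$, it therefore follows from \eqref{eq:triangle} that
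\[
\|D_\ell y_k-y_kD_{g_k}\|\leq\sum_{j\geq0}2j\,\ell(1)\,C_qr^{-j}.
\]
Now apply Lemma \ref{lem:obstruction} to $y_k/\|y_k\|$.
\end{proof}

\subsection{The non-coamenable Kac case}
Assume now that $F$ is unitary and $N\geq3$. Then $B$ is given by a unitary matrix, so $\circ_j$ is a product of matrices. More precisely, regard $X\in\mathcal F_k$ as a matrix by separating its first $i$ letters, in both factors, from the remaining ones, and let $\|X\|_{(i)}$ be the operator norm of this matrix. Then
\begin{equation}\label{eq:cut}
\|X\circ_jZ\|\leq\|X\|_{(k-j)}\|Z\|\leq\|X\|\,\|Z\|.
\end{equation}
The decay in $j$ used above is no longer provided by $Q_1$. We recover it with a long, highly entangled word followed by a short word of variable length.

\begin{prop}\label{prop:snowflake}
If $F$ is unitary, $N\geq3$ and $0<s\leq\frac12$, then $L_{\ell_s}$ is not a Lip-norm.
\end{prop}
\begin{proof}
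The form $B$ is symmetric or antisymmetric, and in a suitable orthonormal basis it is the standard form of its kind. In the symmetric case, put $v=(e_1+ie_2)/\sqrt2$, $v'=(e_1-ie_2)/\sqrt2$ and $w=w'=e_3$. In the antisymmetric case $N\geq4$, and we let $(v,v')$ and $(w,w')$ be two of the standard symplectic pairs. In both cases,
\[
B(v,\cdot)=\inn{v',\cdot},\qquad B(w,\cdot)=\inn{w',\cdot},\qquad B(v,v)=B(v',v')=0,
\]
and $v,v'$ are orthogonal to $w,w'$, both for $B$ and for the inner product.

Fix an integer $M\geq2$, put $R:=4M^2$, and consider the unit vector
\[
\xi:=2^{-M^2/2}\sum_{z_1,\dots,z_{M^2}}z_1w\,z_2w\cdots z_{M^2}w\;z_{M^2}w\cdots z_2w\,z_1w\ \in H^{\tens R},
\]
where each $z_\nu$ is either $v$ or $v'$. Neighbouring letters in the words making up $\xi v^m$ are $B$-orthogonal, so $\xi v^m\in H_{R+m}$. We define
\[
y:=\sum_{m=1}^{2M}\Psi(\{\xi v^m\}).
\]
Since $h$ is a trace, $h(yy^*)=2M$.

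\emph{Step 1: $y$ has large norm.} Let $Z:=\sum_{n=1}^{2M}\{v'^n\}$, so that $\|Z\|^2=2M$. The contraction $(\xi v^m)\circ_jv'^n$ equals $\xi v^{m-j}v'^{n-j}$ for $j\leq m$, and vanishes for $j>m$ because $B(w,v')=0$. By \eqref{eq:wick},
\[
yZ=\sum_{a,b\geq0}\gamma_{a,b}\,\{\pi_{R+a+b}(\xi v^av'^b)\},
\]
where all $\gamma_{a,b}\geq0$, and $\gamma_{a,b}\geq M/C_q$ for $1\leq a,b\leq M$. For $a\geq2$ and $b\geq1$, the unit vector $2^{-1/2}\xi v^{a-1}(vv'-ww')v'^{b-1}$ belongs to $H_{R+a+b}$. Pairing with it shows that $\|\pi_{R+a+b}(\xi v^av'^b)\|\geq2^{-1/2}$. Since $\inn{\{\eta\},\{\eta'\}}=|\inn{\eta,\eta'}|^2\geq0$, we may discard the cross terms and get $\|yZ\|^2\geq M^3(M-1)/(4C_q^2)$. Hence
\begin{equation}\label{eq:large}
\|y\|\geq M^{3/2}/(4C_q).
\end{equation}

\emph{Step 2: the contractions reaching into $\xi$ are small.} For $0\leq i<R$, let $y_i$ be the operator obtained by keeping, in the expansion \eqref{eq:wick} of each $\Psi(\{\xi v^m\})$, only the term with $j=R+m-i$. This term leaves the first $i$ letters of $\xi$ uncontracted.

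The vector $\xi$ is a tensor product of copies of $w$ and of copies of $2^{-1/2}(vv+v'v')$, the latter placed in the pairs of positions $(2\nu-1,R-2\nu+1)$. At least $\lfloor\min(i,R-i)/2\rfloor$ of these pairs are separated by the cut after the $i$-th letter. Therefore
\[
\|\{\xi v^m\}\|_{(i)}\leq\delta_i:=2^{-\lfloor\min(i,R-i)/2\rfloor},\qquad\text{and}\qquad\sum_{i=0}^{R-1}\delta_i\leq8.
\]
Let $E_m$ be the projection in $\bigoplus_n\mathcal F_n$ onto the tensors which begin with $v'^mw'$ in both factors. These projections are mutually orthogonal, since $v'\perp w'$. As $\xi$ ends with $w$, we have $\{\xi v^m\}\circ_jZ=\{\xi v^m\}\circ_jE_mZ$ whenever $j>m$. For a vector $Z=\sum_nZ_n$ with $Z_n\in\mathcal K_n$, \eqref{eq:cut} now gives
\[
\|p_ly_iZ\|\leq C_q\delta_i\sum_{m=1}^{2M}\|E_mZ_{l+R+m-2i}\|\qquad(l\geq i),
\]
and $p_ly_iZ=0$ for $l<i$. By the Cauchy--Schwarz inequality,
\[
\|y_iZ\|^2\leq2MC_q^2\delta_i^2\sum_{m,n}\|E_mZ_n\|^2\leq2MC_q^2\delta_i^2\|Z\|^2.
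\]
So $y':=\sum_iy_i$ satisfies
\begin{equation}\label{eq:small}
\|y'\|\leq8C_q\sqrt{2M}.
\end{equation}

\emph{Step 3: conclusion.} Put $g(n):=(n+R)^s$. The operator $y-y'$ consists of the terms with $j\leq m$. So $p_l(y-y')p_n\neq0$ implies $l\geq R$ and $|l-(n+R)|\leq2M$, and then
\[
|l^s-g(n)|\leq2MR^{s-1}\leq1.
\]
Likewise, $p_ly'p_n\neq0$ implies $|l-(n+R)|\leq3R$, and then $|l^s-g(n)|\leq(3R)^s\leq4M$. Lemma \ref{lem:bernstein}, \eqref{eq:large} and \eqref{eq:small} give
\[
\|D_{\ell_s}y-yD_g\|\leq\|y-y'\|+4M\|y'\|\leq C\|y\|,
\]
with $C$ independent of $M$. Also $h(yy^*)/\|y\|^2\leq32C_q^2/M^2$. Lemma \ref{lem:obstruction} therefore applies to $y/\|y\|$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The statement about central functions is Proposition \ref{prop:central-su2}, and (i) is Proposition \ref{prop:nonkac}. If $F$ is unitary and $N=2$, then $d_n=n+1$. The volume $V(r)$ for $\ell_s$ is then comparable to $r^{3/s}$, so $L_{\ell_s}$ is a Lip-norm for all $0<s\leq1$ by Theorem \ref{thm:B}.

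Let $F$ be unitary and $N\geq3$. Proposition \ref{prop:snowflake} completes the proof of (iii). For (ii), note that \eqref{eq:wick} and \eqref{eq:cut} recover Vergnioux's inequality $\|p_lap_n\|\leq C_q\|\Lambda(a)\|$, for all $k,l,n$ and all $a$ in the coefficient space of $u^k$. For a filtered $*$-algebra with a faithful trace, such a uniform bound implies that the commutator seminorm of the filtration is a Lip-norm \cite[Main Theorem 1.2]{OR05}. For the word length filtration of $\Pol(\GG)$, this seminorm is $L_{\ell_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $\GG$ is coamenable and of Kac type, then \eqref{eq:star} is \cite[Theorem A]{AK25}. Otherwise $\GG=O_F^+$ with $F$ non-unitary or $N\geq3$, and Theorem \ref{thm:C} shows that \eqref{eq:star} fails for $\ell_{1/2}$.
\end{proof}

\begin{remark}
The counterexamples may be taken integer valued, because replacing $\ell$ by $\lceil\ell\rceil$ affects neither side of \eqref{eq:star}. Indeed, let $L$ and $L'$ be the two seminorms, in either order, and assume that $L$ is a Lip-norm on $\Pol(\GG)$ or on $\Pol_z(\GG)$. Since $L\leq L'+2\|\cdot\|$, every bounded subset of $\{a\mid L'(a)\leq1,\ h(a)=0\}$ is totally bounded. If this set were unbounded, there would be elements $a_k$ of norm one with $h(a_k)=0$ and $L'(a_k)\to0$. A subsequence would converge in norm, and its limit would be zero by \eqref{eq:L2}, which is a contradiction.
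\end{remark}

\end{document}
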